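\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Weak commutativity and isoperimetric inequalities]{Weak commutativity preserves polynomial isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
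Sidki's group $\X(G)$ is generated by two copies of a group $G$, subject to the requirement that every element commute with its twin. We prove that for every finitely presented group $G$, the Dehn function of $\X(G)$ is bounded above by a power of the Dehn function of $G$. Bridson and Kochloukova had obtained such a bound when $G/G''$ is virtually nilpotent. It follows that $\X(G)$ satisfies a polynomial isoperimetric inequality whenever $G$ is free, hyperbolic, automatic or CAT$(0)$. No single exponent works for all $G$, even among hyperbolic groups with infinite cyclic abelianisation. We also compute the normal abelian subgroup $W<\X(G)$, modulo a central subgroup, from the Alexander module of $G$.
\end{abstract}

\maketitle

\section*{Introduction}

The weak commutativity construction was introduced by Sidki \cite{Said}. Starting from a group $G$ and an isomorphic copy $\ov G=\{\ov g\mid g\in G\}$, it produces the group
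$$\X(G)=(G\ast \ov G)\big/\langle\!\langle\, [g,\ov g] : g\in G\,\rangle\!\rangle .$$
Many properties pass from $G$ to $\X(G)$. Among them are finiteness and solubility \cite{Said}, nilpotence of finitely generated groups \cite{GRS}, and being polycyclic-by-finite \cite{LO}. Bridson and Kochloukova added finite presentability \cite{BK1} and, for finitely generated groups, virtual nilpotence and growth type \cite{BK2}.

The subject of this article is the Dehn function $\delta_{\X(G)}$ when $G$ is finitely presented. It is proved in \cite[Thm.~G]{BK2} that $\delta_{\X(G)}$ is bounded by a polynomial in $\delta_G$, provided that the metabelian quotient $G/G''$ is virtually nilpotent. This hypothesis fails for every group that maps onto a non-abelian free group. For arbitrary $G$, the upper bound obtained in \cite[Thm.~F]{BK2} is only that $\delta_{\X(G)}$ is recursive if $\delta_G$ is. As far as we know, no polynomial bound has been established even when $G$ is free of rank $3$. Our main result removes the hypothesis. (We normalise Dehn functions so that $\delta(n)\ge n$.)

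\begin{thmA}\label{t:main}
For every finitely presented group $G$ there is an integer $d$ such that
$$\delta_G(n)\ \preceq\ \delta_{\X(G)}(n)\ \preceq\ \delta_G(n)^d .$$
\end{thmA}

\begin{corA}\label{c:main}
Let $G$ be a finitely presented group.
\begin{enumerate}
\item If one of $G$ and $\X(G)$ satisfies a polynomial isoperimetric inequality, then both do.
\item If $\delta_G^2\preceq\delta_G$, for example if $\delta_G(n)\simeq 2^n$, then $\delta_{\X(G)}\simeq\delta_G$.
\end{enumerate}
\end{corA}

Part (1) applies to free groups of finite rank, and to all hyperbolic, automatic and CAT$(0)$ groups. It also shows that the K\"ahler groups in \cite[Cor.~H]{BK2} may be allowed to fibre.

The exponent in Theorem \ref{t:main} depends on $G$. The next result shows that this is unavoidable, even if one fixes both the Dehn function and the abelianisation of $G$.

\begin{thmA}\label{t:lower}
For every integer $k\ge 2$ there is a torsion-free hyperbolic group $G$ with $G/G'\cong\Z$ such that $n^k\preceq\delta_{\X(G)}(n)$.
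\end{thmA}

To explain the role of the hypothesis in \cite{BK2}, we recall Sidki's exact sequence
$$1\to W\to \X(G)\overset{\rho}{\to} G\times G\times G,\qquad \rho(g)=(g,g,1),\quad \rho(\ov g)=(1,g,g).$$
The kernel $W=W(G)$ is abelian and is a module over $\Z Q$, where $Q=G/G'$. The Dehn function of the image of $\rho$ is controlled by a theorem of Dison \cite{dison}. If $G/G''$ is virtually nilpotent, then $W$ is a finitely generated group, and one can virtually recover $\X(G)$ from the image of $\rho$ by finitely many finite or central extensions.

That argument rests on \cite[Thm.~C]{BK2}, which describes $W$ up to subquotients and nilpotent actions. We give an exact description, modulo a submodule with trivial action. Let $I_G$ be the augmentation ideal of $\Z G$, let $\A=I_G\otimes_{\Z G}\Z Q$ be the Alexander module, let $\epsilon:\A\to\Z Q$ be the natural map, and define
$$\kappa:\textstyle\bigwedge^2_{\Z Q}\A\to\A,\qquad \kappa(a\wedge b)=a\,\epsilon(b)-b\,\epsilon(a).$$

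\begin{thmA}\label{t:W}
For every group $G$ there is an exact sequence of $\Z Q$-modules
$$0\to Z\to W(G)\to \textstyle\bigwedge^2_{\Z Q}\A\overset{\kappa}{\longrightarrow}\A ,$$
where $Z$ is central in $\X(G)$ and is a quotient of $H_2(G',\Z)$.
\end{thmA}

For the free group $F_3$ this gives $W(F_3)\cong\Z[\Z^3]$, a module with no non-zero fixed vector. Thus central extensions cannot suffice to prove Theorem \ref{t:main}. For $F_2$ it gives $W(F_2)=1$, which also follows from work of Kochloukova and Mendon\c{c}a (see the introduction of \cite{BOO}). Hence $\X(F_2)$ is the Bridson--Dison group, whose Dehn function was determined by Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite{ABILM2}. Their theorem therefore replaces the cubic lower bound of \cite[Thm.~B]{BK2} by an optimal one.

\begin{corA}\label{c:quartic}
If a finitely presented group $G$ maps onto a non-abelian free group, then $n^4\preceq\delta_{\X(G)}(n)$. Moreover $\delta_{\X(F_2)}(n)\simeq n^4$.
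\end{corA}

Our proof of Theorem \ref{t:main} starts as in \cite{BK2}, by filling a loop in the image of $\rho$. What remains is a product of conjugates of generators of $W$, and two new estimates are needed to deal with it. The first says that these conjugates can be commuted at polynomial cost. We obtain it by applying the finite presentability theorem of \cite{BK1} to the free product of $G$ with a free group, and repeatedly squaring the extra generators. This is a functorial version of the doubling technique that was developed in \cite{ABILM1} for subgroups of products of free groups.

The second estimate says that the relations of the module $W$ can be applied efficiently, and it holds for all finitely generated modules. Let $\Lambda=\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. For $a\in\Z^r$ put $|a|=\sum|a_i|$. For $f\in\Lambda^k$, let $\|f\|$ be the sum of the absolute values of its coefficients, and let $\deg f$ be the largest $|a|$ such that the monomial $t^a$ occurs in $f$ (with $\deg 0=0$).

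\begin{thmA}\label{t:div}
Given $f_1,\dots,f_m\in\Lambda^k$, there is a constant $C$ with the following property. If $n\ge1$ and $f\in\sum_j f_j\Lambda$ has $\deg f\le n$, then $f=\sum_j f_jg_j$ for some $g_j\in\Lambda$ with
$$\deg g_j\le n+C\quad\text{and}\quad \|g_j\|\le Cn^C\|f\|.$$
\end{thmA}

In one variable, polynomial estimates of this kind go back to the work of Davis and Olshanskii on distortion in wreath products \cite{DO}. Wang studied the general problem in connection with metabelian groups \cite{Wang1,Wang2}, but his bounds in several variables are not polynomial. We deduce Theorem \ref{t:div} from a theorem of Siu \cite{Siu} on holomorphic functions of polynomial growth. The argument gives no explicit value of $d$ in Theorem \ref{t:main}, and we do not determine the exact Dehn function of $\X(F_r)$ for $r\ge3$.

Section \ref{s:prelim} collects the results that we quote. Theorem \ref{t:W} and Corollary \ref{c:quartic} are proved in Section \ref{s:W}, which is not needed afterwards. Section \ref{s:div} is devoted to Theorem \ref{t:div}, Section \ref{s:iso} to Theorem \ref{t:main} and Corollary \ref{c:main}, and Section \ref{s:lower} to Theorem \ref{t:lower}.

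\section{Preliminaries}\label{s:prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, so that
\begin{equation}\label{e:comm}
[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z .
\end{equation}
All modules are right modules.

\subsection{The subgroups $D$, $L$ and $W$}

Let $D=D(G)=[G,\ov G]$ be the kernel of $\X(G)\to G\times\ov G$. Let $L=L(G)$ be the kernel of the retraction $\mu:\X(G)\to G$ given by $g,\ov g\mapsto g$. The middle coordinate of $\rho$ is $\mu$, and the outer two form the map to $G\times\ov G$, so $W=D\cap L$. The following facts are due to Sidki \cite{Said}; see also \cite[\S1.1]{BK2}.
\begin{itemize}
\item $[D,L]=1$. In particular $W$ is central in $DL$.
\item $DL$ is the kernel of the map $\X(G)\to Q=G/G'$ given by $g,\ov g\mapsto gG'$. Hence conjugation makes $W$ a $\Z Q$-module.
\item The image of $\rho$ is $K=K(G)=\{(g_1,g_2,g_3)\mid g_1g_2^{-1}g_3\in G'\}$.
\end{itemize}
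A homomorphism $G\to H$ induces a homomorphism $\X(G)\to\X(H)$, which carries $D(G)$, $L(G)$ and $W(G)$ into $D(H)$, $L(H)$ and $W(H)$ respectively.

\begin{theorem}[{\cite[Thm.~A]{BK1}}]\label{t:fp}
If $G$ is finitely presented, then so is $\X(G)$.
\end{theorem}

\subsection{Area and Dehn functions}

Let $\langle X\mid R\rangle$ be a finite presentation of a group $\Gamma$, and let $v\in F(X)$ be trivial in $\Gamma$. Then $\Area(v)$ is the least $A$ for which there is an equality
\begin{equation}\label{e:area}
v=\prod_{j=1}^A (r_j^{\pm1})^{u_j},\qquad r_j\in R,\ u_j\in F(X).
\end{equation}
Area is subadditive, and it is invariant under conjugation and inversion. We define $\delta_\Gamma(n)$ to be the maximum of $n$ and the areas of all such $v$ with $|v|\le n$.

As usual, $f\preceq g$ means that $f(n)\le Cg(Cn+C)+Cn+C$ for some constant $C$, and $f\simeq g$ means that $f\preceq g\preceq f$. If $g(n)\ge n$ for all $n$, then $f\preceq g$ implies $f^d\preceq g^d$. The $\simeq$ class of $\delta_\Gamma$ is independent of the presentation, and $\delta_{\Gamma_0}\preceq\delta_\Gamma$ whenever $\Gamma_0$ is a retract of $\Gamma$. Counting the edges of a van Kampen diagram gives the following standard bound; see \cite{bfs}.

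\begin{lemma}\label{l:radius}
There is a constant $c$, depending only on the presentation, such that \eqref{e:area} can be chosen with $A=\Area(v)$ and $|u_j|\le c\,(|v|+A)$ for all $j$.
\end{lemma}

One calls $(\alpha,\beta)$ an \emph{area-radius pair} if each trivial $v$ with $|v|\le n$ has an expression \eqref{e:area} with $A\le\alpha(n)$ and all $|u_j|\le\beta(n)$. We need the following case of Dison's theorem \cite[Thm.~A]{dison}, which is also stated as \cite[Thm.~5.1]{BK2}.

\begin{theorem}\label{t:dison}
Let $G$ be a finitely presented group with area-radius pair $(\alpha,\beta)$, where $\alpha(n)\ge n^2$ and $\beta(n)\ge n$. Let $H$ be the kernel of a homomorphism from $G\times G\times G$ to an abelian group of torsion-free rank $b$ that is surjective on each factor. Then $H$ is finitely presented and $\delta_H\preceq\alpha\beta^{2b}$.
\end{theorem}

Let $b$ be the torsion-free rank of $Q$. By Lemma \ref{l:radius} we may take $\alpha=\delta_G^2$ and $\beta=2c\,\delta_G$, with $c\ge1$. Thus $K$ is finitely presented and
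\begin{equation}\label{e:K}
\delta_K\preceq\delta_G^{\,2b+2}.
\end{equation}

\subsection{Holomorphic functions of polynomial growth}

For an open set $\Omega\subset\C^\nu$, let $\Hol(\Omega)$ be the space of holomorphic functions on $\Omega$, with the topology of locally uniform convergence. If $\Omega$ is bounded, a tuple $f$ of such functions has \emph{polynomial growth} if $|f(z)|\le A\operatorname{dist}(z,\partial\Omega)^{-B}$ for some constants $A,B\ge 0$.

\begin{theorem}\label{t:siu}
Let $\Omega\subset\C^\nu$ be a bounded Stein open set, and let $P$ be a $k\times s$ matrix of functions that are holomorphic near the closure of $\Omega$.
\begin{enumerate}
\item {\rm(Cartan)} $P\,\Hol(\Omega)^s$ is closed in $\Hol(\Omega)^k$.
\item {\rm(Siu)} If $f\in P\,\Hol(\Omega)^s$ has polynomial growth, then $f=Ph$ for some $h\in\Hol(\Omega)^s$ of polynomial growth.
\end{enumerate}
\end{theorem}

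Part (1) combines Cartan's theorem on the closure of modules with his Theorem B; see \cite[Chs.~VI, VII]{Hor}. Part (2) is \cite[Thm.~2]{Siu}. We use both only when $\Omega$ is the unit polydisc and $P$ is a matrix of polynomials.

\section{$W(G)$ and the Alexander module}\label{s:W}

For $g\in G$ let $\partial g=(g-1)\otimes1\in\A$. These elements generate $\A$, and they satisfy $\partial(gh)=(\partial g)h+\partial h$ and $\epsilon(\partial g)=gG'-1$. Expanding both sides of $\partial(gh)=\partial(hg[g,h])$ gives
\begin{equation}\label{e:kappa}
\partial[g,h]=\kappa(\partial g\wedge\partial h).
\end{equation}
By Crowell's exact sequence \cite{Cr}, $\partial$ induces an injection $G'/G''\to\A$.

\begin{lemma}\label{l:Dab}
There is an isomorphism of $\Z Q$-modules $D/D'\to\bigwedge^2_{\Z Q}\A$ that sends $[g,\ov h]D'$ to $\partial g\wedge\partial h$.
\end{lemma}

\begin{proof}
The kernel $\mathcal D$ of $G\ast\ov G\to G\times\ov G$ is freely generated by the commutators $[g,\ov h]$ with $g,h\neq1$. So $[g,\ov h]\mapsto(g-1)\otimes(h-1)$ defines an isomorphism $\mathcal D/\mathcal D'\to I_G\otimes_\Z I_G$, and by \eqref{e:comm} it is $(G\times\ov G)$-equivariant. Hence $D/D'$ is the quotient of $I_G\otimes_\Z I_G$ by the submodule generated by the elements $(g-1)\otimes(g-1)$.

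As $[D,L]=1$, the action on $D/D'$ factors through the map $G\times\ov G\to Q$ given by $(g,\ov h)\mapsto ghG'$. Therefore $D/D'$ is unchanged by $-\otimes_{\Z[G\times\ov G]}\Z Q$. It follows that $D/D'\cong(\A\otimes_{\Z Q}\A)/J$, where $J$ is generated by the elements $\partial g\otimes\partial g$. Expanding $\partial(gh)\otimes\partial(gh)$ shows that $\partial g\otimes\partial h+\partial h\otimes\partial g\in J$. Since the $\partial g$ generate $\A$, we conclude that $a\otimes a\in J$ for every $a\in\A$.
\end{proof}

\begin{lemma}\label{l:central}
$W\cap D'$ is central in $\X(G)$.
\end{lemma}

\begin{proof}
Suppose that $z=\prod_i[d_i,e_i]\in W$ with $d_i,e_i\in D$. Put $g_i=\mu(d_i)$ and $h_i=\mu(e_i)$, regarded as elements of $G<\X(G)$. Then $\ell_i=d_i^{-1}g_i$ and $m_i=e_i^{-1}h_i$ lie in $L$, with $\rho(\ell_i)=(g_i,1,1)$ and $\rho(m_i)=(h_i,1,1)$. Using $[D,L]=1$ we get
$$1=\mu(z)=\prod_i[g_i,h_i]=z\prod_i[\ell_i,m_i].$$
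For $x\in G$, the element $\rho(\ov x)=(1,x,x)$ commutes with $\rho(\ell_i)$ and $\rho(m_i)$. So conjugation by $\ov x$ multiplies $\ell_i$ and $m_i$ by elements of $W$. These are central in $L$, so $[\ell_i,m_i]$ is unchanged. Thus $\ov G$ centralises $z$. So does $L$, and $\X(G)=L\ov G$.
\end{proof}

\subsection{Proof of Theorem \ref{t:W}}

The restriction of $\mu$ to $D$ gives a central extension $1\to W\to D\to G'\to1$. Its five-term exact sequence
$$H_2(G',\Z)\to W\to D/D'\to G'/G''\to0$$
shows that $Z:=W\cap D'$ is a quotient of $H_2(G',\Z)$, and that $W/Z$ is the kernel of $D/D'\to G'/G''$. By Lemma \ref{l:Dab} and \eqref{e:kappa}, the composition of this last map with the injection $G'/G''\to\A$ is $\kappa$. Finally, $Z$ is central by Lemma \ref{l:central}. \qed

\subsection{Proof of Corollary \ref{c:quartic}}

If $G=F_r$, then $G'$ is free and so $Z=0$. Moreover $\Z Q=\Lambda$ and $\A=\Lambda^r$, and up to sign $\kappa$ is a differential in the Koszul complex of the regular sequence $t_1-1,\dots,t_r-1$. Hence
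$$W(F_r)\cong\operatorname{im}\big(\textstyle\bigwedge^3\Lambda^r\to\bigwedge^2\Lambda^r\big).$$
In particular $W(F_3)\cong\Z[\Z^3]$ and $W(F_2)=1$.

Thus $\X(F_2)\cong K(F_2)$ is the kernel of a homomorphism $F_2\times F_2\times F_2\to\Z^2$ that is surjective on each factor. By \cite[Thm.~A]{ABILM2}, this kernel has quartic Dehn function. If $G$ maps onto a non-abelian free group, then $F_2$ is a retract of $G$, and so $\X(F_2)$ is a retract of $\X(G)$. \qed

\section{Division with polynomial bounds}\label{s:div}

In this section we prove Theorem \ref{t:div}, beginning with a homogeneous version. Let $S=\Z[z_1,\dots,z_\nu]$ and $S_\R=S\otimes\R$. For tuples of polynomials, $\|\cdot\|$ again denotes the sum of the absolute values of the coefficients.

Let $p_1,\dots,p_s\in S^k$, where every coordinate of $p_j$ is homogeneous of degree $d_j\ge0$, and let $P$ be the matrix with columns $p_j$. We say that $g=(g_1,\dots,g_s)$ has \emph{weight} $n$ if each $g_j$ is homogeneous of degree $n-d_j$, with $g_j=0$ if $n<d_j$. In that case $Pg$ is homogeneous of degree $n$.

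\subsection{Real coefficients}

\begin{lemma}\label{l:real}
There is a constant $C$ such that, for all $n\ge1$, each homogeneous $f\in PS_\R^s$ of degree $n$ can be written $f=Pg$, where $g\in S_\R^s$ has weight $n$ and $\|g\|\le Cn^C\|f\|$.
\end{lemma}

\begin{proof}
Let $V_n$ be the degree $n$ part of $PS_\R^s$. For $f\in V_n$, let $\omega(f)$ be the least value of $\|g\|$ among the real solutions of $Pg=f$ of weight $n$. This is a norm on the finite-dimensional space $V_n$. Choose $f_n\in V_n$ that maximises $\omega$ subject to $\|f_n\|\le1$. It suffices to bound $\omega(f_n)$ by a polynomial in $n$.

Let $\Omega=\{z\in\C^\nu : |z|_\infty<1\}$, so that $\operatorname{dist}(z,\partial\Omega)=1-|z|_\infty$. Each coordinate of $f_n(z)$ has modulus at most $|z|_\infty^n$. So the series $\sum_{n\ge1}f_n$ converges locally uniformly on $\Omega$, and each coordinate of the sum is bounded by $(1-|z|_\infty)^{-1}$. The partial sums lie in $P\,\Hol(\Omega)^s$. By the two parts of Theorem \ref{t:siu}, there are $h=(h_1,\dots,h_s)\in\Hol(\Omega)^s$ and constants $A,B$ such that
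$$\sum_{n\ge1}f_n=Ph,\qquad |h_j(z)|\le A\,(1-|z|_\infty)^{-B}.$$
Cauchy's inequality on the polydisc of radius $n/(n+1)$ shows that every Taylor coefficient of $h_j$ of total degree at most $n$ has modulus at most
$$A(n+1)^B(1+1/n)^n\le 3A(n+1)^B .$$
Let $g$ be obtained from the weight $n$ part of the Taylor series of $h$ by taking the real part of each coefficient. Since $P$ and $f_n$ have real coefficients, comparing terms of degree $n$ gives $Pg=f_n$. There are at most $(n+1)^\nu$ monomials of degree at most $n$, so
$$\omega(f_n)\le\|g\|\le 3sA(n+1)^{B+\nu}.\qedhere$$
\end{proof}

\subsection{Integer coefficients}

\begin{lemma}\label{l:int}
Lemma \ref{l:real} remains true with $S$ in place of $S_\R$.
\end{lemma}

\begin{proof}
The kernel of $P:S^s\to S^k$ is graded by weight. As $S$ is Noetherian, it is generated by finitely many elements $q_1,\dots,q_l$, of weights $e_1,\dots,e_l\ge 0$. Since $\R$ is flat over $\Z$, these elements also generate the kernel of $P$ on $S_\R^s$.

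Let $f\in PS^s$ be non-zero and homogeneous of degree $n\ge1$. There is an integral solution $g^0$ of $Pg=f$ of weight $n$. Lemma \ref{l:real} provides a real solution $g^1$ of weight $n$ with $\|g^1\|\le Cn^C\|f\|$. Write $g^1-g^0=\sum_iq_ih_i$, where $h_i\in S_\R$ is homogeneous of degree $n-e_i$. Let $h_i'\in S$ be obtained by rounding each coefficient of $h_i$ to a nearest integer. Then $g=g^0+\sum_iq_ih_i'$ is an integral solution of weight $n$, and
$$\|g-g^1\|\le\sum_i\|q_i\|\,\|h_i'-h_i\|\le(n+1)^\nu\sum_i\|q_i\| .$$
Since $\|f\|\ge1$, this gives a bound of the required form.
\end{proof}

\subsection{Proof of Theorem \ref{t:div}}

Take $\nu=2r+1$, and define a ring homomorphism $\theta:S\to\Lambda$ by $\theta(z_i)=t_i$ and $\theta(z_{r+i})=t_i^{-1}$ for $1\le i\le r$, and $\theta(z_\nu)=1$. It increases neither degrees nor norms. We apply it to tuples coordinatewise.

Let $\mathcal M=\sum_jf_j\Lambda$, and consider the submodule of $S^k$ generated by the homogeneous elements of $\theta^{-1}(\mathcal M)$. Finitely many of these elements, say $p_1,\dots,p_s$, suffice to generate it. Fix $c_{ji}\in\Lambda$ with $\theta(p_i)=\sum_jf_jc_{ji}$.

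Suppose that $f\in\mathcal M$ and $\deg f\le n$. Each monomial $t^a$ in $f$ is the image of a monomial of degree $|a|$ in $z_1,\dots,z_{2r}$, which we multiply by $z_\nu^{\,n-|a|}$. This produces a homogeneous $\tilde f\in S^k$ of degree $n$ with $\theta(\tilde f)=f$ and $\|\tilde f\|=\|f\|$. By Lemma \ref{l:int}, $\tilde f=\sum_ip_i\tilde g_i$, where the $\tilde g_i\in S$ have degree at most $n$ and norm at most $Cn^C\|f\|$. After increasing $C$, the elements $g_j=\sum_ic_{ji}\theta(\tilde g_i)$ have the required properties. \qed

\section{An isoperimetric inequality for $\X(G)$}\label{s:iso}

Throughout this section, $G$ is a finitely presented group with generators $x_1,\dots,x_r$. Let $F$ be the free group on these letters and let $\Phi=F\ast\ov F$. By Theorem \ref{t:fp}, there is a finite set $R\subset\Phi$ such that $\X(G)=\Phi/\langle\!\langle R\rangle\!\rangle$. Areas are measured with respect to $R$.

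Let $h:\Phi\to\Z^r$ send both $x_i$ and $\ov x_i$ to the $i$-th basis vector, and let $N=\ker h$. For $a\in\Z^r$ put
$$\sigma(a)=x_1^{a_1}\cdots x_r^{a_r}.$$

\subsection{Substituting powers for free variables}

Let $Y$ be the free group on new letters $y_1,\dots,y_r$. Put $H=G\ast Y$ and $\Psi=(F\ast Y)\ast(\ov F\ast\ov Y)$. Then $\Phi<\Psi$, and $\X(H)$ is a quotient of $\Psi$. For $a\in\Z^r$, let $\phi_a:\Psi\to\Phi$ be the retraction with
$$\phi_a(y_i)=x_i^{a_i},\qquad \phi_a(\ov y_i)=\ov x_i^{\,a_i}.$$
The same substitution defines a homomorphism $H\to G$, so $\phi_a$ induces a homomorphism $\X(H)\to\X(G)$.

\begin{lemma}\label{l:double}
If $v\in\Psi$ is trivial in $\X(H)$, then there is a constant $C$ such that $\Area(\phi_a(v))\le C(1+|a|)^C$ for all $a\in\Z^r$.
\end{lemma}

\begin{proof}
Applying Theorem \ref{t:fp} to $H$, we obtain a finite set $T\subset\Psi$ with $\X(H)=\Psi/\langle\!\langle T\rangle\!\rangle$. Define
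$$A(a)=\max_{\tau\in T}\Area(\phi_a(\tau))<\infty.$$
As $v$ is a product of a fixed number of conjugates of elements of $T^{\pm1}$, it is enough to bound $A(a)$.

For $\e\in\{-1,0,1\}^r$, let $\psi_\e$ be the endomorphism of $\Psi$ that fixes $\Phi$ pointwise and satisfies
$$\psi_\e(y_i)=y_i^2x_i^{\e_i},\qquad\psi_\e(\ov y_i)=\ov y_i^{\,2}\,\ov x_i^{\,\e_i}.$$
This substitution defines an endomorphism of $H$, and hence of $\X(H)$. So each of the finitely many words $\psi_\e(\tau)$ with $\tau\in T$ is trivial in $\X(H)$. Choose $\lambda\ge1$ such that each of them is a product of at most $\lambda$ conjugates of elements of $T^{\pm1}$. Since $\phi_{2a+\e}=\phi_a\circ\psi_\e$, applying $\phi_a$ to these products gives
$$A(2a+\e)\le\lambda\,A(a).$$
Every $a\in\Z^r$ can be written as $2a'+\e$ with $|a'|\le|a|/2$. Repeating this at most $1+\log_2(1+|a|)$ times brings us to $0$. Therefore $A(a)\le\lambda\,A(0)\,(1+|a|)^{\log_2\lambda}$.
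\end{proof}

\begin{proposition}\label{p:commute}
If $w\in\Phi$ represents an element of $W(G)$, then there is a constant $C$ such that $\Area([w,u])\le C|u|^C$ for all $u\in N$.
\end{proposition}

\begin{proof}
For $s\in\{x_i,\ov x_i\}$ and $1\le i\le r$, define
$$\gamma_s=(y_1\cdots y_r)\,s\,(y_1\cdots y_i\,x_i\,y_{i+1}\cdots y_r)^{-1}\in\Psi,$$
so that $\phi_a(\gamma_s)=\sigma(a)\,s\,\sigma(a+h(s))^{-1}$. The word $\gamma_s$ has trivial image in $H/H'$, so it represents an element of $D(H)L(H)$. By functoriality, $w$ represents an element of $W(H)$. Hence $[w,\gamma_s]$ is trivial in $\X(H)$. As $\phi_a(w)=w$, Lemma \ref{l:double} provides a constant $C_0$ such that
\begin{equation}\label{e:schreier}
\Area\big([w,\phi_a(\gamma_s)]\big)\le C_0(1+|a|)^{C_0}
\end{equation}
for all $a\in\Z^r$ and all $2r$ letters $s$.

Now let $u=s_1^{\e_1}\cdots s_n^{\e_n}\in N$ be a reduced word, where $\e_j=\pm1$. Let $b_j\in\Z^r$ be the image under $h$ of its prefix of length $j$. Then $b_0=b_n=0$ and $|b_j|\le n$, and in the free group
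$$u=\prod_{j=1}^n\sigma(b_{j-1})\,s_j^{\e_j}\,\sigma(b_j)^{-1}.$$
The $j$-th factor is $\phi_{b_{j-1}}(\gamma_{s_j})$ if $\e_j=1$, and it is $\phi_{b_j}(\gamma_{s_j})^{-1}$ if $\e_j=-1$. By \eqref{e:comm}, $[w,u]$ is a product of $n$ conjugates of commutators of the form \eqref{e:schreier} and their inverses. Thus $\Area([w,u])\le C_0\,n(1+n)^{C_0}$.
\end{proof}

\subsection{Products of conjugates in $W$}

Since $K\cong\X(G)/W$ is finitely presented, $W$ is the normal closure of finitely many elements. These lie in $D$, which is the image of $[F,\ov F]<N$. So we can represent them by words $w_1,\dots,w_k\in N$, and then
\begin{equation}\label{e:presK}
K\cong\Phi/\langle\!\langle R\cup\{w_1,\dots,w_k\}\rangle\!\rangle .
\end{equation}

We regard $W$ as a module over $\Lambda=\Z[\Z^r]$ by means of the surjection $\Z^r\to Q$. Let $e_1,\dots,e_k$ be the standard basis of $\Lambda^k$, and let $\pi:\Lambda^k\to W$ be the module map with $\pi(e_i)=w_i$. By an \emph{expression} we mean a formal product
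$$\mathbf p=\prod_{j=1}^m\big(w_{i_j}^{\e_j}\big)^{u_j},\qquad\e_j=\pm1,\ u_j\in\Phi .$$
Its \emph{length} is $m$, its \emph{radius} is $\max_j|u_j|$, and its \emph{class} is
$$[\mathbf p]=\sum_{j=1}^m\e_j\,e_{i_j}t^{h(u_j)}\in\Lambda^k .$$
We also write $\mathbf p$ for the value of the product in $\Phi$. Its image in $\X(G)$ is $\pi([\mathbf p])$. Products, inverses and conjugates of expressions are defined in the obvious way.

\begin{lemma}\label{l:sort}
There is a constant $C$ such that if $\mathbf p$ has length $m$, radius at most $\beta\ge1$, and class $0$, then $\Area(\mathbf p)\le Cm^2\beta^C$.
\end{lemma}

\begin{proof}
Let $|u|,|u'|\le\beta$ and $\e,\e'=\pm1$. The commutator of $(w_i^{\e})^u$ and $(w_j^{\e'})^{u'}$ is conjugate to $[w_i^{\e},(w_j^{\e'})^{u'u^{-1}}]$. Here the second entry lies in $N$ and has length at most $4\beta+|w_j|$. Also
$$(w_i^{-1})^{u'}\,w_i^{u}=[w_i,uu'^{-1}]^{u'},$$
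and if $h(u)=h(u')$ then $uu'^{-1}$ is an element of $N$ of length at most $2\beta$.

We apply Proposition \ref{p:commute} to the words $w_i^{\pm1}$. It gives a constant $C$ such that each of the following moves on $\mathbf p$ can be performed using at most $C\beta^C$ conjugates of relators:
\begin{itemize}
\item interchanging two adjacent factors;
\item deleting two adjacent factors whose classes sum to $0$.
\end{itemize}
Because $[\mathbf p]=0$ in the free module $\Lambda^k$, the factors of $\mathbf p$ can be grouped into pairs whose classes sum to $0$. Each pair can be brought together and deleted in at most $m$ moves.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

The first inequality holds because $G$ is a retract of $\X(G)$.

For the second, note that $\Lambda$ is Noetherian, so $\ker\pi$ has a finite generating set $f_1,\dots,f_l$. For each $j$ fix an expression $\mathbf q_j$ of class $f_j$. Each $\mathbf q_j$ is trivial in $\X(G)$. In what follows, $c_1,\dots,c_4\geq 1$ are constants that do not depend on $v$ or $n$.

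Let $v\in\Phi$ be trivial in $\X(G)$, with $|v|\le n$ and $n\ge1$. Put $M=\delta_K(n)\ge n$, computed from the presentation \eqref{e:presK}. By Lemma \ref{l:radius}, $v$ is a product of at most $M$ conjugates of elements of $(R\cup\{w_1,\dots,w_k\})^{\pm1}$, with conjugators of length at most $c_1M$. Deleting the factors that come from $R$ leaves an expression $\mathbf p$ of length at most $M$ and radius at most $c_1M$, with
\begin{equation}\label{e:1}
\Area(v\,\mathbf p^{-1})\le M .
\end{equation}

The class $f=[\mathbf p]$ lies in $\ker\pi$, and it satisfies $\|f\|\le M$ and $\deg f\le c_1M$. Applying Theorem \ref{t:div} and splitting the coefficients $g_j$ into signed monomials, we obtain
$$f=\sum_{i=1}^m\e_i\,f_{j_i}t^{b_i},\qquad m\le c_2M^{c_2},\quad|b_i|\le c_2M,\quad\e_i=\pm1 .$$
The expression
$$\mathbf q=\prod_{i=1}^m\big(\mathbf q_{j_i}^{\e_i}\big)^{\sigma(b_i)}$$
has class $f$, length at most $c_3m$ and radius at most $c_3M$. It is a product of $m$ conjugates of the fixed words $\mathbf q_j^{\pm1}$, so we may also assume that
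\begin{equation}\label{e:2}
\Area(\mathbf q)\le c_3m .
\end{equation}

Finally, $\mathbf p\,\mathbf q^{-1}$ has class $0$, so Lemma \ref{l:sort} gives
\begin{equation}\label{e:3}
\Area(\mathbf p\,\mathbf q^{-1})\le C\,(M+c_3m)^2\,\big((c_1+c_3)M\big)^C .
\end{equation}
Adding \eqref{e:1}, \eqref{e:2} and \eqref{e:3}, we find that $\Area(v)\le c_4M^{c_4}$, where we take $c_4$ to be an integer. Thus $\delta_{\X(G)}\preceq\delta_K^{\,c_4}$. By \eqref{e:K}, the theorem holds with $d=(2b+2)c_4$. \qed

\subsection{Proof of Corollary \ref{c:main}}

Part (1) is immediate from Theorem \ref{t:main}. For (2), repeated squaring of the inequality $\delta_G^2\preceq\delta_G$ shows that $\delta_G^{\,d}\preceq\delta_G$ for every $d$. \qed

\section{Lower bounds for hyperbolic groups}\label{s:lower}

In this section we prove Theorem \ref{t:lower}. We follow the familiar strategy of measuring area in an auxiliary group where the relators do not vanish; compare \cite[\S2]{KR}.

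Fix $k\ge2$. We now take $\Lambda=\Z[t^{\pm1}]$ and put
$$\Delta=(t^2-t+1)^{2k}=\sum_ic_it^i .$$
Let $F$ be the free group on $x,a,b$. Define $\chi:F\to\langle t\rangle$ by $\chi(x)=t$ and $\chi(a)=\chi(b)=1$, and let $N=\ker\chi$. Let $\partial:F\to\Lambda^2$ be the map determined by
$$\partial(gh)=(\partial g)\chi(h)+\partial h,\qquad\partial x=0,\quad\partial a=(1,0),\quad\partial b=(0,1).$$
It induces an isomorphism $N/N'\to\Lambda^2$, under which conjugation by $x$ becomes multiplication by $t$.

\subsection{The groups}

For $g\in N$ write $g^\Delta=\prod_{i=0}^{4k}(g^{c_i})^{x^i}$. For a large integer $J$, define $G=\langle x,a,b\mid r_1,r_2\rangle$, where
$$r_1=a^\Delta\prod_{i=J+1}^{2J}[a^i,b^i],\qquad r_2=b^\Delta\prod_{i=2J+1}^{3J}[a^i,b^i].$$

Each relator has length at least $4J^2$. Apart from a segment whose length is independent of $J$, it consists of powers of $a$ and $b$ with exponents of modulus between $J+1$ and $3J+1$. Call these powers the long syllables. Any pair of consecutive long syllables occurs at only one place in the cyclic words $r_1^{\pm1},r_2^{\pm1}$. So the relators are not proper powers, and pieces have length $O(J)$. For $J$ large the presentation therefore satisfies $C'(1/6)$, and $G$ is torsion-free and hyperbolic (see \cite[Ch.~V]{LS}).

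We have $r_1,r_2\in N$, with $\partial r_1=(\Delta,0)$ and $\partial r_2=(0,\Delta)$. Since $\Delta(1)=1$, the generators $a$ and $b$ die in $G/G'$. Hence $G/G'\cong\Z$, the image of $N$ in $G$ is $G'$, and $\partial$ induces an isomorphism
\begin{equation}\label{e:alex}
G'/G''\cong\Lambda^2/\Delta\Lambda^2 .
\end{equation}

\subsection{The test words}

Given $n\ge1$, define $g_0=a$ and $g_{j+1}=[g_j,x^{6n}]$, and put $g=g_{2k}$. Then $g\in N$ and $\partial g=((t^{6n}-1)^{2k},0)$. In $F\ast\ov F$, let
$$y=[g,x^{-1}\ov x],\qquad v_n=[y,\ov b].$$
As $k$ is fixed, $|v_n|=O(n)$.

\begin{lemma}
The word $v_n$ is trivial in $\X(G)$.
\end{lemma}

\begin{proof}
Since $t^2-t+1$ divides $t^{6n}-1$, it follows from \eqref{e:alex} that $g$ represents an element of $G''$. Hence $\rho(y)=([g,x^{-1}],1,1)$ lies in $G''\times1\times1$. Let $L_1=\rho^{-1}(G'\times1\times1)$. This subgroup of $L$ maps onto $G'\times1\times1$, so $y\in L_1'W$.

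For $z\in L_1$, the commutator $[z,\ov b]$ lies in $\ker\rho=W$, which is central in $L$. By \eqref{e:comm}, $z\mapsto[z,\ov b]$ is therefore a homomorphism $L_1\to W$. It kills $L_1'$ because $W$ is abelian. It kills $W$ because $b\in G'$ implies $\ov b\in DL$. Thus $[y,\ov b]=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

For a row vector $p=(p_1,p_2)\in\Lambda^2$, let $p^*$ be the column vector with entries $p_2,-p_1$, so that $p\,p^*=0$. Using blocks of sizes $1,2,1$, define a homomorphism $\Theta:F\ast\ov F\to\mathrm{GL}_4(\Lambda)$ by
$$\Theta(u)=\begin{pmatrix}1&\partial u&0\\0&\chi(u)I&0\\0&0&\chi(u)\end{pmatrix},\qquad
\Theta(\ov u)=\begin{pmatrix}1&0&0\\0&I&(\partial u)^*\\0&0&\chi(u)\end{pmatrix}\qquad(u\in F).$$
The products $\Theta(u)\Theta(\ov u)$ and $\Theta(\ov u)\Theta(u)$ can differ only in the top right corner, where their entries are $\partial u\,(\partial u)^*=0$ and $0$. So $\Theta$ factors through $\X(F)$.

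The matrix $\Theta(x^{-1}\ov x)$ is diagonal, with blocks $1,t^{-1}I,1$. Hence $\Theta(y)-I$ has $(t^{-1}-1)\partial g$ in block $(1,2)$ and is zero elsewhere. Likewise $\Theta(\ov b)-I$ has the column with entries $1,0$ in block $(2,3)$ and is zero elsewhere. It follows that the top right entry of $\Theta(v_n)$ is
\begin{equation}\label{e:corner}
(t^{-1}-1)(t^{6n}-1)^{2k}.
\end{equation}

We present $\X(G)$ by adding $r_1,r_2,\ov r_1,\ov r_2$ to a finite set of defining relators for $\X(F)$. For each relator $s$ we have $\Theta(s^{\pm1})=I\pm\Delta Y_s$. Here $Y_s=0$ if $s$ is a relator of $\X(F)$. Otherwise $Y_s$ has a single non-zero entry, which equals $\pm1$ and lies in block $(1,2)$ or $(2,3)$.

Let $A=\Area(v_n)$. By Lemma \ref{l:radius} we can write $v_n=\prod_{j=1}^A(s_j^{\pm1})^{u_j}$, where the $s_j$ are relators and $|u_j|\le c(n+A)$ for a constant $c$ independent of $n$. Then
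\begin{equation}\label{e:linear}
\Theta(v_n)\equiv I+\Delta\sum_{j=1}^A\pm\,\Theta(u_j)^{-1}Y_{s_j}\Theta(u_j)\pmod{\Delta^2}.
\end{equation}
We divide the top right entry of each side by $\Delta$ and evaluate at $t=\zeta=e^{i\pi/3}$, which is a root of $\Delta$. Since $|\zeta^{-1}-1|=1$ and $|2\zeta-1|=\sqrt3$, formula \eqref{e:corner} shows that the left side gives a number of modulus $(6n/\sqrt3)^{2k}\ge n^{2k}$.

On the right side, let $u\in F\ast\ov F$ and set $t=\zeta$. The diagonal blocks of $\Theta(u)^{\pm1}$ are then scalars of modulus $1$. By induction on $|u|$, the entries in blocks $(1,2)$ and $(2,3)$ have modulus at most $|u|$. So the top right entry of the $j$-th summand in \eqref{e:linear} has modulus at most $|u_j|$. Therefore
$$n^{2k}\le cA(n+A)\le c\,(n+A)^2 .$$
Thus $\Area(v_n)\ge c^{-1/2}n^k-n$. Since $|v_n|=O(n)$, we conclude that $n^k\preceq\delta_{\X(G)}(n)$. \qed

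\begin{remark}
By \eqref{e:alex}, $G'/G''$ is a free abelian group of finite rank on which $x^6$ acts unipotently. So $G/G''$ is virtually nilpotent, and the degree of the polynomial is unbounded even in the setting of \cite[Thm.~G]{BK2}.
\end{remark}

\end{document}
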